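\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Random cliques in random graphs:\\ the full range of densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riordan and Heckel showed that for $p\le n^{-2/r+\eps}$ the copies of $K_r$ in $G(n,p)$ contain a binomial random hypergraph of density $(1-o(1))p^{\binom r2}$, and Riordan asked how large $p$ can be. We prove that, for $p$ bounded away from $1$, the conclusion holds if and only if $p=o(n^{-2/(r+1)})$. We also determine the best possible density of the hypergraph asymptotically when $p\gg n^{-2/(r+1)}$, and up to a constant factor in the window between these ranges. The same results hold for cliques in random $t$-uniform hypergraphs. For copies of other (hyper)graphs a constant factor may be lost, and we identify this factor.
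\end{abstract}

\section{Introduction and results}

Let $H_r(n,p)$ denote the random hypergraph on $[n]$ whose hyperedges are chosen from the $r$-subsets independently with probability $p$, so that $H_2(n,p)$ is the random graph $G(n,p)$. We write \emph{whp} for `with probability $1-o(1)$ as $n\to\infty$'. Say that $H_r(n,\pi)$ \emph{embeds} in $G(n,p)$ if the two can be coupled so that whp every hyperedge of the first spans a $K_r$ in the second.

A given $r$-set spans a clique with probability $p^{\binom r2}$, but overlapping cliques are dependent. Riordan~\cite{Riordan} showed for $r\ge4$ that in one direction this dependence can be ignored: there is an $\eps(r)>0$ such that, if $p\le n^{-2/r+\eps}$, then $H_r(n,\pi)$ embeds in $G(n,p)$ for some $\pi\sim p^{\binom r2}$. Heckel~\cite{Heckel} supplied the case $r=3$. Together with Kahn's work~\cite{Kahn} on Shamir's problem, this gave the sharp threshold for a $K_r$-factor, whose order had been found by Johansson, Kahn and Vu~\cite{JKV}.

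Later work has stayed in the same range of $p$. Heckel, Kaufmann, M\"uller and Pasch~\cite{HKMP} proved a process version, and Morris and Riordan~\cite{MR} estimated the probabilities of individual outcomes of the set of cliques. For $r\le5$, Rybarczyk~\cite{Ryb}, extending a result of Kim~\cite{Kim}, had earlier obtained embeddings at some higher densities, but with the loss of a constant or unbounded factor.

Riordan asked up to what $p$ his result remains true, and noted that it should fail once a typical edge has a significant chance of lying in a $K_r$. This happens when $p$ has order $n^{-2/(r+1)}$. Our main result is that nothing goes wrong any earlier.

\begin{theorem}\label{th1}
Fix $r\ge3$, and let $p=p(n)$ be bounded away from $1$. Then $H_r(n,\pi)$ embeds in $G(n,p)$ for some $\pi\sim p^{\binom r2}$ if and only if $p=o(n^{-2/(r+1)})$.
\end{theorem}

The difficulty comes from `extra' cliques, whose edges are all covered by hyperedges but which are not hyperedges themselves. In the range of~\cite{Riordan} there are none, and in that of~\cite{Heckel} they are few and disjoint. In our range they are numerous, and form overlapping groups of unbounded size.

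\subsection{Extensions}

Fix $r>t\ge2$. Embedding in $H_t(n,p)$ is defined as above, with the complete $t$-uniform hypergraph $K_r^{(t)}$ in place of $K_r$. Throughout, let
\[
 s=\binom rt,\qquad N=\binom{n-t}{r-t},\qquad \delta=Np^{s-1}.
\]
Thus $\delta$ is the expected number of cliques containing a given edge, given that this edge is present. For $t=2$, the condition in Theorem~\ref{th1} says that $\delta\to0$. Set
\[
 \pi_0=-\frac1N\log\bigl(1-p(1-e^{-\delta})\bigr).
\]
For $p$ bounded away from $1$ we have $\pi_0\sim p^s$ if $\delta\to0$, and $\pi_0\sim-N^{-1}\log(1-p)$ if $\delta\to\infty$. In the latter case, the cliques of $H_r(n,\pi_0)$ cover asymptotically as many edges as $H_t(n,p)$ has.

\begin{theorem}\label{thall}
Fix $r>t\ge2$, and let $p=p(n)$ be bounded away from $1$.

(i) If $\delta\to0$ or $\delta\to\infty$, then $H_r(n,\pi)$ embeds in $H_t(n,p)$ for some $\pi\sim\pi_0$.

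(ii) If $\delta=\Theta(1)$, then it embeds for some $\pi=\Theta(\pi_0)$.

(iii) If $n^rp^s\to\infty$ and $\eps>0$ is constant, then it does not embed for $\pi=(1+\eps)\pi_0$.
\end{theorem}

We do not determine the constant in (ii). In the sparse case we find the order of the error term, except when it is polynomially small.

\begin{theorem}\label{therr}
Fix $r>t\ge2$. There are constants $c_1,\gamma>0$ such that the following hold when $\delta\to0$.

(i) $H_r(n,\pi)$ embeds in $H_t(n,p)$ for $\pi=(1-c_1\max\{\delta,n^{-\gamma}\})p^s$.

(ii) If $\delta\ge n^{-\gamma}$, then it does not embed for $\pi=(1-\delta/3)p^s$.

\noindent
If $r\ge t+2$, then (i) holds whenever $\delta$ is at most a sufficiently small constant.
\end{theorem}

The last sentence is false for triangles; see Remark~\ref{Roct}.

Riordan also asked for which graphs $F$ the copies of $F$ admit such a coupling. Theorem~\ref{thF} below treats general $F$, up to a factor $n^{o(1)}$ from the density at which copies typically start to overlap. It shows that the right value of $\pi$ is $\theta p^{e(F)}$, for an explicit constant $\theta$ that can be smaller than $1$.

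Section~\ref{sec_pre} collects facts about cliques in $H_t(n,p)$. In Section~\ref{sec_int} we use interpolation to obtain an embedding that loses a constant factor. This is an input to the main coupling, given in Section~\ref{sec_main}, where Theorems~\ref{th1} and~\ref{therr} are proved. Section~\ref{sec_dense} sharpens the interpolation to complete the proof of Theorem~\ref{thall}. Section~\ref{sec_F} deals with general $F$, and Section~\ref{sec_q} lists some questions.

\section{Preliminaries}\label{sec_pre}

Fix $r>t\ge2$. We identify a $t$-uniform hypergraph, or \emph{$t$-graph}, with its edge set, so $|G|$ counts edges. A \emph{clique} is a copy of $K_r^{(t)}$. An $r$-uniform hypergraph $H$ is then a set of cliques, and its \emph{shadow} $\partial H$ is their union. An embedding is a coupling in which $\partial H\subseteq G$ whp. It survives decreasing $\pi$ or increasing $p$.

\begin{definition}
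A family of cliques is \emph{connected} if the relation of sharing an edge makes it a connected graph. A \emph{cluster} is the union of a non-empty connected family. The \emph{components} of a $t$-graph $Y$ are the maximal clusters contained in $Y$.
\end{definition}

Components are edge-disjoint, and each cluster in $Y$ lies in exactly one of them.

Let $\alpha=(r-t)/(s-1)\le1/2$, so that $p=\Theta(\delta^{1/(s-1)}n^{-\alpha})$. Call a pair of integers $(x,y)$ \emph{admissible} if
\[
 1\le x\le r-t\quad\text{and}\quad 0\le y\le\min\Bigl\{\tbinom{t+x}{t}-1,\ s-2\Bigr\}.
\]
Let $\kappa$ be the minimum of $x-\alpha y$ over admissible pairs. Strict convexity of $x\mapsto\binom{t+x}t$ gives $\kappa>0$, and the pair $(r-t,s-2)$ gives $\kappa\le\alpha$. Put $\gamma=\kappa/4$.

In this section and the next, $G=H_t(n,p)$ with $n^{-\gamma}\le\delta=O(1)$, and $n$ is large. Then
\begin{equation}\label{adm}
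 n^xp^y=\Omega(n^{3\kappa/4})\quad\text{for every admissible }(x,y).
\end{equation}
We write \emph{wvhp} for `with probability $1-O(n^{-10r})$'. For a $t$-set $e$, the $t$-graph $G+e$ is distributed as $G$ conditioned on $e\in G$, and $p\ge1/n$. So a property that $G$ has wvhp is shared by all the $G+e$ with probability $1-O(n^{-9r})$.

A \emph{page} on a $t$-set $e$ is a clique $K\ni e$ with $K-e\subseteq G$. Let $k(e)$ be the number of pages on $e$, so $\E k(e)=\delta$. Pages on $e$ are \emph{separate} if no two share a vertex outside $e$.

For $0\le j\le s-2$, let $X_j(e)$ count the pairs $(K,S)$ where $K\ni e$ is a clique (not necessarily in $G$) and $S\subseteq(K-e)\cap G$ has size $j$. Let $X_{j,m}(e)$ count the tuples $(K,S,g,K_1,\dots,K_m)$ where $(K,S)$ is such a pair, $g\in K-e$, and $K_1,\dots,K_m$ are separate pages on $g$ whose vertex sets meet $V(K)$ only in $g$.

\begin{lemma}\label{lcount}
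Wvhp, $X_j(e)\sim\binom{s-1}jNp^j$ uniformly in $e$ and $j$. If $\delta$ and $m$ are constant, then wvhp also $X_{j,m}(e)\sim(s-1)\binom{s-1}jNp^j\delta^m$.
\end{lemma}
\begin{proof}
Since $X_{j,0}=(s-1)X_j$, it is enough to consider $X=X_{j,m}(e)$ with $m\ge0$. Its mean is as stated. We use the Kim--Vu inequality~\cite{KV}. This says that if $X$ is a multilinear polynomial of fixed degree $d$ with non-negative coefficients in $M$ independent indicators, $E'$ is the largest expectation of a partial derivative $\partial_AX$ with $A\ne\emptyset$, and $E=\max\{\E X,E'\}$, then for $\lambda>1$ and a constant $c_d$,
\[
 \Pr\bigl(|X-\E X|>c_d\lambda^d\sqrt{EE'}\bigr)=O(e^{-\lambda}M^{d-1}).
\]
Taking $\lambda=\log^2n$, it suffices to show that $E'=O(n^{-3\kappa/4}\E X)$.

Let $A$ be a non-empty set of $y$ edges, covering $x$ vertices outside $e$. Then $\E\partial_AX=O(\E X/(n^xp^y))$. We may assume that $A\subseteq S\cup\bigcup_i(K_i-g)$ for some tuple, as otherwise $\partial_AX=0$. Let $x_0$ of the $x$ vertices lie in $V(K)$, and $x_i$ in $V(K_i)\setminus g$. Let $y_0$ of the edges lie in $S$, and $y_i$ in $K_i-g$. For each $i\ge0$, either $x_i=y_i=0$, or $(x_i,y_i)$ is admissible, or $i\ge1$ and $(x_i,y_i)=(r-t,s-1)$. In the last case $n^{x_i}p^{y_i}=\Theta(1)$ and $A$ covers all vertices of $g$, so $x_0>0$. Hence at least one of the pairs is admissible, and \eqref{adm} gives $n^xp^y=\Omega(n^{3\kappa/4})$.
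\end{proof}

We count clusters by building them one clique at a time, much as Nenadov and Steger~\cite{NS} do in Ramsey theory.

\begin{definition}
Let $K_0,\dots,K_m$ be cliques, and put $T_i=K_0\cup\dots\cup K_i$. Number the edges of $T_m$ in order of first appearance, breaking ties lexicographically. The cliques form a \emph{growth sequence} of length $m$ if $K_i\not\subseteq T_{i-1}$ for all $i\ge1$, and there are edges $g_i\in K_i\cap T_{i-1}$ whose numbers are non-decreasing. Step $i$ is \emph{regular} if $K_i$ has only $t$ vertices in $T_{i-1}$, and \emph{irregular} otherwise.
\end{definition}

From any connected family we can extract a growth sequence with the same union: among the members not yet covered, always add one containing the earliest possible edge. A regular step adds $s-1$ edges and creates no clique other than $K_i$. Indeed, a new clique must use a new vertex, and all edges at such a vertex lie in $K_i$.

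\begin{lemma}\label{lgrow}
For $m\le\log^2n$, the expected number of growth sequences in $G$ of length $m$ with at least $\ell$ irregular steps is at most $n^r(2^{s+2}\delta)^mn^{-\kappa\ell/2}$.
\end{lemma}
\begin{proof}
There are at most $n^r$ choices for $K_0$, at most $2^{(s+1)m}$ for the numbers of the edges $g_i$, and at most $2^m$ for the set of irregular steps. Given $T_{i-1}$ and $g_i$, the sum of $p^{|K_i\setminus T_{i-1}|}$ over regular choices of $K_i$ is at most $\delta$. In an irregular choice, $K_i$ has $x$ old vertices outside $g_i$ and $y$ old edges other than $g_i$, with $(x,y)$ admissible. Each such pair contributes $O(m^r\delta/(n^xp^y))$, so by \eqref{adm} the irregular choices contribute at most $\delta n^{-\kappa/2}$.
\end{proof}

An \emph{orientation} of a family of cliques selects an edge $\sigma(K)\in K$ from each member. Its \emph{load} is the largest number of times that any edge is selected.

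\begin{lemma}\label{lorient}
There is a constant $L=L(r,t)$ such that wvhp every subgraph of $G$ with $u\le\log^{10}n$ edges contains at most $Lu$ cliques. When this holds, a family of cliques in $G$ has an orientation of load at most $L$ provided that each connected subfamily covers at most $\log^{10}n$ edges.
\end{lemma}
\begin{proof}
For $v\le\log^{11}n$, the expected number of subgraphs with $v$ vertices and $Dv$ edges is at most $n^v(v^tp)^{Dv}\le n^{v(1-\alpha D/2)}$. So, for a large constant $D$, wvhp every subgraph on at most $\log^{11}n$ vertices has a vertex of degree at most $tD$. This vertex lies in at most $2^{tD}$ cliques of the subgraph. Deleting such vertices one at a time gives the first claim with $L=t2^{tD}$. For the second, apply Hall's theorem to each maximal connected subfamily.
\end{proof}

\begin{lemma}\label{lsmall}
There is a constant $0<\delta_0\le2^{-s}$ such that the following hold if $\delta\le\delta_0$.

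(i) Wvhp every cluster in $G$ contains at most $(\alpha/2)\log_2n$ cliques.

(ii) If $\delta\to0$ or $r\ge t+2$, then whp no subgraph of $G$ has two different partitions into cliques.
\end{lemma}
\begin{proof}
Take $\delta_0$ small enough that $2^{s+2}\delta\le\sqrt\delta$, and put $m_0=\lceil22r\log n/\log(1/\delta)\rceil$. By Lemma~\ref{lgrow}, wvhp there is no growth sequence of length $m_0$. Then every cluster has at most $sm_0$ edges, and so, by Lemma~\ref{lorient}, at most $Lsm_0$ cliques. This gives (i) if $\delta_0$ is small. Lemma~\ref{lgrow} also gives a constant $\ell$ such that whp every growth sequence has at most $\ell$ irregular steps. Assume that this holds.

Suppose that some subgraph has two partitions. Discard the cliques that they share and pass to a maximal connected subfamily of the rest. This gives a cluster $T$ with partitions $\cA$ and $\cA'$, each of size $k$ say, such that $\cA\cap\cA'=\emptyset$ and $\cA\cup\cA'$ is connected. (In design theory such a pair is called a trade.)

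We first bound $k$. Extract from $\cA\cup\cA'$ a growth sequence with union $T$, of length $m$. A member that is not in the sequence is completed at an irregular step, and contains an edge added at that step. Every edge of $T$ is in exactly two members, so $2k\le m+1+s\ell$. Counting edges gives $sk\ge(s-1)(m-\ell)$, so $m\le\ell+3k/2$. Thus $k=O(1)$, and there are only boundedly many possibilities for $T$ up to isomorphism.

Next, each vertex $z$ of $T$ lies in at least $t$ members of $\cA$. To see this, take $K\in\cA'$ containing $z$, and colour each edge of $K$ at $z$ by the member of $\cA$ containing it. More than one colour appears, since $K\notin\cA$. So two of these edges have different colours and have a union $W$ of size $t+1$. Any two of the $t$ edges at $z$ inside $W$ have union $W$, so these $t$ edges all have different colours.

If $T$ has $v$ vertices, it follows that $rk\ge tv$, and so
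\[
 \frac{\alpha|T|}{v}\ge\frac{t(r-t)}{r}\cdot\frac{s}{s-1}.
\]
The right-hand side equals $1$ if $r=t+1$, and exceeds $1$ if $r\ge t+2$. The expected number of copies of $T$ in $G$ is $O(n^{v-\alpha|T|}\delta^{|T|/(s-1)})$, which is $o(1)$ under either hypothesis of (ii).
\end{proof}

\section{Coupling up to a constant factor}\label{sec_int}

We compare the effect of adding a random clique to $G$ with that of adding random edges, and then exchange one for the other continuously. Comparisons of this general kind are familiar in percolation; see Aizenman and Grimmett~\cite{AG}. Tran~\cite{Tran} has conjectured a general statement in a similar spirit, about absorbing a spread random set into independent noise.

A clique can be added one edge at a time, and we are free to choose the order. A \emph{rule} assigns to each clique $K$ and each $t$-graph $G'\supseteq K$ a random ordering of the edges of $K$. Let $\rho(K,e,S;G')$ be the probability that $S$ is exactly the set of edges preceding $e$, and define
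\begin{equation}\label{hdef}
 h_e(G)=\sum_{K\ni e}\ \sum_{S\subseteq(K-e)\cap G}p^{-|S|}\rho(K,e,S;G\cup K).
\end{equation}

\begin{lemma}\label{lint}
Suppose that for some rule and some $\Lambda=\Lambda(n)>0$ we have $\Pr(\max_eh_e(G)>\Lambda)=O(n^{-9r})$. Then $H_r(n,\pi)$ embeds in $H_t(n,q)$ whenever $\pi\le1/2$ and
\[
 1-q\le(1-p)(1-\pi)^\Lambda.
\]
\end{lemma}
\begin{proof}
Let $f$ be the indicator function of an up-set of $t$-graphs, and write $\Delta_Af(G)=f(G\cup A)-f(G)\ge0$, with $\Delta_e=\Delta_{\{e\}}$. Telescoping along the random ordering gives
\[
 \Delta_Kf(G)=\sum_{e\in K}\sum_{S\subseteq K-e}\rho(K,e,S;G\cup K)\,\Delta_ef(G\cup S).
\]
Each summand is a function of $G\cup S$, since $S\subseteq K$. For any function $\Psi$ we have $\E\Psi(G\cup S)=p^{-|S|}\E[\mathbf 1_{S\subseteq G}\Psi(G)]$. Summing over all cliques $K$, and using the crude bound $h_e\le2^sNp^{1-s}\le n^{2r}$ on the exceptional event, we obtain
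\begin{equation}\label{infl}
 \sum_K\E\Delta_Kf(G)=\sum_e\E\bigl[h_e(G)\Delta_ef(G)\bigr]\le\Lambda\sum_e\E\Delta_ef(G)+\frac1n.
\end{equation}

Put $U=-\log(1-\pi)\le1$. For $0\le u\le U$ let
\[
 Z_u=G\ \cup\ \partial H_r(n,1-e^{-u})\ \cup\ H_t\bigl(n,1-e^{-\Lambda(U-u)}\bigr),
\]
with the three parts independent. Differentiating with respect to each inclusion probability in turn gives
\[
 \frac{d}{du}\E f(Z_u)=\sum_K\E\Delta_Kf(Z_u)-\Lambda\sum_e\E\Delta_ef(Z_u).
\]
Condition on the union $Y$ of the last two parts, and apply \eqref{infl} to $f(\,\cdot\cup Y)$. This shows that the derivative is at most $1/n$. Now $Z_U$ contains a copy of $\partial H_r(n,\pi)$, while $Z_0$ is binomial with density at most $q$. Hence
\[
 \E f(\partial H_r(n,\pi))\le\E f(H_t(n,q))+1/n.
\]
By Strassen's theorem~\cite{Strassen}, if two random subsets $Y_1,Y_2$ of a finite set satisfy $\Pr(Y_1\in\mathcal U)\le\Pr(Y_2\in\mathcal U)+\xi$ for all up-sets $\mathcal U$, then they have a coupling with $\Pr(Y_1\not\subseteq Y_2)\le\xi$. The result follows.
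\end{proof}

\begin{corollary}\label{cconst}
If $n^{-\gamma}\le\delta\le\delta_0$, then $H_r(n,p^s)$ embeds in $H_t(n,(L+2)p)$.
\end{corollary}
\begin{proof}
For each $t$-graph $G'$, fix an orientation $\sigma$ of its cliques with minimum load. Our rule puts $\sigma(K)$ last, and the other edges in a fixed order. In a term of \eqref{hdef} with $S=K-e$ we have $G\cup K=G+e$. By Lemmas~\ref{lorient} and~\ref{lsmall}(i), applied to $G+e$, at most $L$ such terms are non-zero. Using Lemma~\ref{lcount} for the other terms, with probability $1-O(n^{-9r})$ we have, for all $e$,
\[
 h_e\le Lp^{1-s}+\sum_{j=0}^{s-2}p^{-j}X_j(e)\le Lp^{1-s}+2^sN\le(L+1)p^{1-s}.
\]
Apply Lemma~\ref{lint} with this value of $\Lambda$, noting that $1-(1-p)(1-\pi)^\Lambda\le p+\Lambda\pi$.
\end{proof}

\section{Proof of Theorems~\ref{th1} and~\ref{therr}}\label{sec_main}

Riordan~\cite{Riordan} tests the cliques of $G$ one at a time, using coins to slow the tests to the right rate. He bounds the conditional probabilities by an argument from the proof of Janson's inequality in~\cite{RW}. We keep both devices. His coupling breaks when a new hyperedge would complete a clique already found to be absent. For triangles, Heckel~\cite{Heckel} avoids this by dealing with the offending configurations first.

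Our change is to test entire components of the shadow, in decreasing order of size. A component can then never complete a cluster rejected earlier, since that cluster would be at least as large and would have to lie inside it.

Let $0<p,\pi<1$ be arbitrary and let $G=H_t(n,p)$. List all clusters in the complete $t$-graph as $C_1,\dots,C_M$, with $|C_1|\ge\dots\ge|C_M|$.

\begin{algorithm}\label{alg}
We generate $\xi_1,\dots,\xi_M\in\{0,1\}$ in turn. At step $j$, let $a_j$ be the probability that $C_j$ is a component of $\partial H_r(n,\pi)$, given that its components among $C_1,\dots,C_{j-1}$ are exactly those with $\xi_i=1$. Let $b_j$ be the conditional probability that $C_j\subseteq G$, given all that has been seen so far.

If $0<a_j\le b_j$, then with probability $a_j/b_j$ test whether $C_j\subseteq G$. Set $\xi_j=1$ if the test is made and succeeds, and $\xi_j=0$ if not.

Otherwise, set $\xi_j=1$ with probability $a_j$, without looking at $G$. If this gives $\xi_j=1$, say that step $j$ \emph{fails}.

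Finally, choose $H$ from the distribution of $H_r(n,\pi)$ conditioned on the components of its shadow being the $C_j$ with $\xi_j=1$.
\end{algorithm}

In both cases $\xi_j=1$ has conditional probability $a_j$, so $H$ is distributed as $H_r(n,\pi)$. If no step fails then $\partial H\subseteq G$, since a shadow is the union of its components.

For a cluster $C$, let $a(C)$ be the probability that $C$ is the union of the members of $H_r(n,\pi)$ that it contains. If $C$ is a component of $Y$, let
\[
 b(C,Y)=p^{|C|}\prod_K\bigl(1-p^{|K\setminus Y|}\bigr),
\]
where the product is over all cliques $K$ with $K\cap C\ne\emptyset$ and $K\not\subseteq C$. No such $K$ is contained in $Y$.

\begin{lemma}\label{lkey}
If every component $C$ of $Y=\partial H$ satisfies $a(C)\le b(C,Y)$, then no step of Algorithm~\ref{alg} fails.
\end{lemma}
\begin{proof}
Suppose that $j$ is the first step to fail. Then $b_j<a_j$, and $C=C_j$ is a component of $Y$. Let $\cR=\{C_i:i<j,\ \xi_i=1\}$. Its union $R$ is contained in $Y$ and disjoint from $C$. We show that $a_j\le a(C)$ and $b_j\ge b(C,Y)$, which contradicts the hypothesis.

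Let $H'$ be a fresh copy of $H_r(n,\pi)$. We claim that the event conditioned on in the definition of $a_j$ is $I\cap D$, where
\begin{itemize}
\item $I$ says that each member of $\cR$ is the union of the members of $H'$ that it contains;
\item $D$ says that each $C_i\subseteq\partial H'$ with $i<j$ lies inside a member of $\cR$.
\end{itemize}
Indeed, the component containing a cluster $C_i$ has index at most $i$. So that event implies $D$, and it clearly implies $I$. Conversely, under $I\cap D$, the component containing a member of $\cR$ lies inside a member of $\cR$. These members are disjoint, so each is a component, and by $D$ there are no other components of index less than $j$.

The event $D$ is a down-set, and $I$ depends only on the cliques inside $R$. If $C$ is a component of $\partial H'$, then the up-set defining $a(C)$ holds, and this up-set depends only on the cliques inside $C$. Conditioning on which cliques inside $R$ belong to $H'$ and applying Harris's inequality, we obtain $a_j\le a(C)$.

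We turn to $b_j$. No earlier step failed, so what is known about $G$ is exactly that $R\subseteq G$ and that certain clusters $C_i$ with $i<j$ are not contained in $G$. Let $D_0$ be the intersection of these negative events over the $C_i$ disjoint from $C$, and $D_1$ the intersection of the rest. Let $A$ be the event $C\subseteq G$, and let $\Pr'$ denote probability conditioned on $R\subseteq G$. Both $\Pr'$ and $\Pr'(\,\cdot\mid A)$ are product measures, $D_0$ and $D_1$ are down-sets, and $D_0$ is independent of $A$. By Harris's inequality,
\[
 b_j\ge\frac{\Pr'(A)\,\Pr'(D_0\cap D_1\mid A)}{\Pr'(D_0)}\ge p^{|C|}\,\Pr'(D_1\mid A).
\]

Suppose that $A$ holds, and that $G$ contains none of the cliques $K$ in the definition of $b(C,Y)$. Then $C$ is a component of $G$, so every cluster in $G$ that meets $C$ is contained in $C$. But no $C_i$ with $i<j$ is contained in $C$, by our choice of order. Hence $D_1$ holds. Using Harris's inequality once more, together with $R\cup C\subseteq Y$, we get
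\[
 \Pr'(D_1\mid A)\ge\prod_K\bigl(1-p^{|K\setminus(R\cup C)|}\bigr)\ge\prod_K\bigl(1-p^{|K\setminus Y|}\bigr).
\]
Thus $b_j\ge b(C,Y)$.
\end{proof}

It remains to check a property of $\partial H$ alone, and for this the crude embedding of Section~\ref{sec_int} is enough.

\begin{proof}[Proof of Theorem~\ref{therr}(i)]
Assume either that $\delta\to0$, or that $r\ge t+2$ and $\delta$ is sufficiently small. Let $\delta_1=\max\{\delta,n^{-\gamma}\}$, let $p_1\ge p$ be the corresponding density, and put $p'=(L+2)p_1$. Then
\[
 \delta':=N(p')^{s-1}=(L+2)^{s-1}\delta_1\le\delta_0.
\]
Let $\pi=(1-\eta)p^s$, where $\eta=s(2^{s+1}\delta'+\delta_1)=c_1\delta_1$.

By Corollary~\ref{cconst}, $Y=\partial H_r(n,\pi)$ can be coupled to lie in $H_t(n,p')$ whp. So, by Lemma~\ref{lsmall}, whp each component of $Y$ contains at most $(\alpha/2)\log_2n$ cliques and has at most one partition into cliques. By Lemma~\ref{lcount}, with $X_j$ evaluated in $H_t(n,p')$, whp every $e\in Y$ also satisfies
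\begin{equation}\label{Qe}
 Q_e:=\sum_{K\ni e,\ K\not\subseteq Y}p^{|K\setminus Y|}\le\sum_{j=0}^{s-2}X_j(e)(p')^{s-1-j}\le2^s\delta'.
\end{equation}

Assume these properties, and let $C$ be a component of $Y$. We have $a(C)\le\sum_\cA\pi^{|\cA|}$, summed over the families $\cA$ of cliques with union $C$. There are at most $n^{\alpha/2}$ such families. At most one has $s|\cA|=|C|$, and the others have $s|\cA|\ge|C|+1$. Since $n^{\alpha/2}p=O(n^{-\alpha/2})\le\delta_1$,
\[
 a(C)\le(1-\eta)^{|C|/s}p^{|C|}(1+n^{\alpha/2}p)\le p^{|C|}e^{\delta_1-\eta|C|/s}\le p^{|C|}e^{-2^{s+1}\delta'|C|}.
\]
On the other hand, $1-x\ge e^{-2x}$ for $0\le x\le1/2$, so
\begin{equation}\label{blow}
 b(C,Y)\ge p^{|C|}\exp\Bigl(-2\sum_{e\in C}Q_e\Bigr).
\end{equation}
By \eqref{Qe}, $a(C)\le b(C,Y)$, and Lemma~\ref{lkey} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thall}(iii) and~\ref{therr}(ii)]
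Let $Z$ count the edges of $G$ that lie in a clique of $G$. If $\partial H\subseteq G$, then $|\partial H|\le Z$. We have
\[
 \E|\partial H|=\tbinom nt\bigl(1-(1-\pi)^N\bigr)\quad\text{and}\quad
 \E Z\le\tbinom nt\,p\bigl(1-(1-p^{s-1})^N\bigr),
\]
the latter by Harris's inequality. In both statements $N\pi=O(1)$, so the Efron--Stein inequality gives $\Var|\partial H|\le s^2\binom nr\pi=O(\E|\partial H|)$.

In Theorem~\ref{thall}(iii), $\E Z\le(1+o(1))\binom nt(1-e^{-N\pi_0})$. As $N\pi_0=O(1)$, we have $\E|\partial H|\ge(1+\eps')\E Z$ for some constant $\eps'>0$. Also $\E|\partial H|=\Theta(n^tp\min\{1,\delta\})\to\infty$, so whp $|\partial H|\sim\E|\partial H|$. An embedding would therefore force $\E Z\ge(1-o(1))\E|\partial H|$, a contradiction.

In Theorem~\ref{therr}(ii), the same formulae give
\[
 \E|\partial H|-\E Z\ge(1/6-o(1))\tbinom ntp\delta^2.
\]
Changing the state of $e$ changes $Z$ by at most $sk(e)$, and $\E k(e)^2=O(1)$ by \eqref{adm}. So Efron--Stein gives $\Var Z=O(n^tp)$. Since $n^tp\delta^4\to\infty$, Chebyshev's inequality shows that whp $|\partial H|>Z$, under any coupling.
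\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $\delta\to0$, apply Theorem~\ref{therr}(i). Otherwise, pass to a subsequence on which $\delta\to\lambda\in(0,\infty]$. Then $\pi_0/p^s$ tends to $(1-e^{-\lambda})/\lambda<1$, read as $0$ if $\lambda=\infty$, and Theorem~\ref{thall}(iii) applies.
\end{proof}

\begin{remark}\label{Roct}
Let $(r,t)=(3,2)$, $\delta\to\lambda\in(0,\infty)$ and $\pi=\theta p^3$. The octahedron $K_{2,2,2}$ has two partitions into triangles. By the Poisson limit theorem for strictly balanced (hyper)graphs (see~\cite[Chapter 3]{JLR}), the number of octahedra in $G$ is asymptotically Poisson with mean $\lambda^6/48$. The number of partitioned octahedra in $H$ is asymptotically Poisson with mean $2\theta^4\lambda^6/48$. So an embedding requires $\theta\le2^{-1/4}$, however small $\lambda$ is.
\end{remark}

\section{The dense case}\label{sec_dense}

We now find a rule for which $\Lambda$ is close to $N$. Fix $0<\eps<1$, and let $G=H_t(n,p)$, where $\delta$ is a large constant. Ordering every clique uniformly at random gives $h_e\approx N$ unless $e$ has unusually many pages. Such edges do occur, and we need to know that they are well spread out.

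Call an edge $e\in G$ \emph{heavy} if $k(e)>(1+\eps)\delta$, and call a clique of $G$ \emph{heavy} if it has a heavy edge. A page on $e$ is \emph{tangled} if it shares a vertex outside $e$ with another page on $e$.

\begin{lemma}\label{lheavy}
(i) There is a constant $B=B(r,t)$ such that wvhp every edge of $G$ has at most $B$ tangled pages.

(ii) If $\delta$ is large enough in terms of $r$, $t$ and $\eps$, then wvhp every connected family of heavy cliques covers at most $\log^{10}n$ edges.
\end{lemma}
\begin{proof}
Let $\ell=\lceil22r/\kappa\rceil$ and $B=(2r\ell)^r$, and suppose that $e$ has more than $B$ tangled pages. We build a growth sequence of pages on $e$, with every $g_i=e$, starting from any page. While it has at most $2\ell$ members, its union contains at most $B$ cliques, so some tangled page $K$ is not yet covered. Let $K'$ be another page sharing a vertex outside $e$ with $K$. Add $K'$ unless it is already covered. If this was not an irregular step, then $K$ is still not covered, and adding $K$ is an irregular step. Repeating, we obtain a growth sequence of length at most $2\ell$ with $\ell$ irregular steps. Now (i) follows from Lemma~\ref{lgrow}.

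For (ii) we pass to a sparse witness, as in Beck~\cite{Beck}. The probability that a given $t$-set has $j$ separate pages is at most $\delta^j/j!$. Together with (i), this shows that wvhp $k(e)\le\log n$ for all $e\in G$. Assume this and (i). Measure distances between edges of $G$ in the graph where two edges are adjacent if they lie in a common clique of $G$. This graph has maximum degree at most $s\log n$.

Suppose that a connected family of heavy cliques covers more than $\log^{10}n$ edges, and let $W$ be the set of heavy edges that it covers. Then $|W|\ge(\log^9n)/s$, and any two members of $W$ are linked within $W$ by jumps of length at most $2$. Put $h=\lceil\log n\rceil$. Only $O(\log^3n)$ edges lie within distance $2$ of any $h$ given edges. So we can greedily choose $e_1,\dots,e_h\in W$ at mutual distance at least $3$, with each after the first within distance $4$ of an earlier one. The cliques along the connecting paths, at most $4h$ in all, form a cluster $T\subseteq G$ containing every $e_i$.

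Consider the sets $K-e_i$, where $1\le i\le h$ and $K$ is an untangled page on $e_i$. They are pairwise disjoint, so at most $|T|\le4sh$ of them meet $T$. For large $\delta$, therefore,
\begin{equation}\label{star}
 G\setminus T\text{ contains }(1+\eps/2)\delta h\text{ or more disjoint sets of the form }K-e_i.
\end{equation}

For fixed $T$ and $e_1,\dots,e_h$, the event \eqref{star} is independent of the event $T\subseteq G$. Let $b=\lfloor\eps\delta h/4\rfloor$. The expected number of ordered $b$-tuples of disjoint sets $K-e_i$ in $G\setminus T$ is at most $(\delta h)^b$, while \eqref{star} gives at least $((1+\eps/4)\delta h)^b$ of them. So \eqref{star} has probability at most $(1+\eps/4)^{-b}$. By Lemma~\ref{lgrow}, the expected number of choices for $T\subseteq G$ and the subset $\{e_1,\dots,e_h\}$ is at most $n^r(4^{s+1}\delta)^{4h}$. The product of these bounds is
\[
 n^r\exp\bigl(h\,(O(\log\delta)-\Omega(\eps^2\delta))\bigr),
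\]
which is at most $n^{-10r}$ for large $\delta$.
\end{proof}

\begin{lemma}\label{lrule}
If the constant $\delta$ is large enough in terms of $r$, $t$ and $\eps$, then there is a rule with $\Pr(\max_eh_e(G)>(1+5\eps)N)=O(n^{-9r})$.
\end{lemma}
\begin{proof}
For a clique $K$ and $g\in K$, let $k(g,K)$ count the pages on $g$ whose vertex sets meet $V(K)$ only in $g$. This number is the same in $G$ as in $G\cup K$. For each $t$-graph $G'$, fix an orientation $\sigma$ of its heavy cliques with minimum load.

The rule for $K\subseteq G'$ is as follows. Choose $\tau$ uniformly from the interval $[(1+\eps)\delta,(1+2\eps)\delta]$, and call $g$ \emph{high in $K$} if $k(g,K)>\tau$. If no edge is high in $K$, order $K$ uniformly at random. Otherwise $K$ is heavy in $G'$. In this case put $\sigma(K)$ last, put another high edge first if there is one, and put the rest in a fixed order.

Choose a constant $m$ with $s2^s(1+\eps/2)^{-m}\le\eps$, and then take $\delta$ large. With probability $1-O(n^{-9r})$, Lemma~\ref{lcount} holds for $G$, and Lemmas~\ref{lorient} and~\ref{lheavy} hold for every $G+e$. Assume this. Then the heavy cliques of each $G+e$ are oriented with load at most $L$. Also, each vertex of $K$ outside $e$ lies in at most one untangled page on $e$, so
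\begin{equation}\label{stable}
 k(e)-B-r\le k(e,K)\le k(e)\quad\text{whenever }e\in K.
\end{equation}

Fix $e$ and, for the moment, $\tau$. We split the terms of \eqref{hdef} into four groups, recalling that $p^{1-s}=N/\delta$.

(a) $S=K-e$, and $K$ has a high edge. Here $G\cup K=G+e$ and we need $\sigma(K)=e$. So these terms total at most $LN/\delta\le\eps N$.

(b) $|S|=j\le s-2$, and some $g\ne e$ is high in $K$. At least $(1+\eps)\delta-B$ of the pages counted by $k(g,K)$ are separate. So $(K,S)$ extends to at least $((1+\eps/2)\delta)^m$ of the tuples counted by $X_{j,m}(e)$. By Lemma~\ref{lcount}, these terms total at most $s2^s(1+\eps/2)^{-m}N\le\eps N$.

(c) $K$ has no high edge. Here $\rho=\bigl(s\binom{s-1}{|S|}\bigr)^{-1}$, so by Lemma~\ref{lcount} these terms total at most
\[
 \frac1s\cdot\frac{k(e)}{\delta}\,N+\frac{s-1}s(1+\eps)N.
\]

(d) $|S|\le s-2$, and $e$ is the only high edge in $K$. Then $e$ comes first or last, so only $S=\emptyset$ contributes. These terms total at most $N$.

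If $k(e)\le\tau$, then (d) is empty and (c) totals at most $(1+2\eps)N$. If $k(e)>\tau+B+r$, then (c) is empty by \eqref{stable}. In either case the whole sum is at most $(1+4\eps)N$. In the remaining case $k(e)\le4\delta$, so the sum is at most $7N$. This case has probability at most $(B+r)/(\eps\delta)\le\eps/7$ over the choice of $\tau$. Averaging over $\tau$ gives $h_e\le(1+5\eps)N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thall}]
Part (iii) was proved in Section~\ref{sec_main}, and the case $\delta\to0$ of (i) follows from Theorem~\ref{therr}(i). For (ii), apply Corollary~\ref{cconst} at a density that is a small constant times $p$, noting that $\pi_0=\Theta(p^s)$.

Suppose that $\delta\to\infty$, and fix $0<\eps<1/6$. Let $p_*=\Theta(n^{-\alpha})$ be a density at which Lemma~\ref{lrule} applies. By Lemma~\ref{lint}, $H_r(n,\pi)$ embeds in $H_t(n,p)$ whenever $\pi\le1/2$ and
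\[
 1-p\le(1-p_*)(1-\pi)^{(1+5\eps)N}.
\]
We have $p_*=o(p)$ and $N\pi_0\sim-\log(1-p)$, so these conditions hold for $\pi=(1-6\eps)\pi_0$ once $n$ is large. Now let $\eps$ tend to $0$ sufficiently slowly.
\end{proof}

\section{Extension to other graphs}\label{sec_F}

Let $F$ be a $t$-graph with $r$ vertices, none isolated, and with $s\ge2$ edges. Following~\cite{Riordan}, let $H_F(n,\pi)$ contain each copy of $F$ on $[n]$ independently with probability $\pi$. Shadows, clusters and embeddings are defined as before, with copies of $F$ in place of cliques. Lemma~\ref{lkey} used nothing special about cliques, and holds with the same proof.

Write $v(T)$ for the number of vertices of a $t$-graph $T$, and $m(T)$ for the maximum of $|T'|/v(T')$ over non-empty $T'\subseteq T$. Let $d(T)$ be the number of partitions of $T$ into copies of $F$. Define
\[
 \beta_F=\max_{\emptyset\ne F'\subsetneq F}\frac{r-v(F')}{s-|F'|},\qquad
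 \theta_F(\beta)=\inf\bigl\{d(T)^{-s/|T|}:\ d(T)\ge1,\ m(T)\le1/\beta\bigr\}.
\]
The density $n^{-\beta_F}$ is where the expected number of copies sharing an edge with a given copy reaches constant order.

If $F$ is strictly $1$-balanced, then $\beta_F<(r-1)/s$. For such $F$ and $p\le n^{-(r-1)/s+\eps}$, Riordan obtained $\pi\sim ap^s$ for some constant $a>0$, with $a=1$ under further conditions. Burghart, Heckel, Kaufmann, M\"uller and Pasch~\cite{BHKMP} studied the same range.

\begin{theorem}\label{thF}
Fix $F$ and $\beta$ with $\beta_F<\beta\le1/m(F)$. Then $\theta=\theta_F(\beta)$ is positive, and there is a constant $c>0$ such that the following hold.

(i) If $p\le n^{-\beta}$, then $H_F(n,\pi)$ embeds in $H_t(n,p)$ for $\pi=(1-n^{-c})\theta p^s$.

(ii) If $\beta$ is irrational and $p=n^{-\beta}$, then it does not embed for $\pi=\theta'p^s$ with $\theta'>\theta$ constant.
\end{theorem}
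\begin{proof}
Put $\eta=\beta-\beta_F$. For $p\le n^{-\beta}$ we have
\begin{equation}\label{sub}
 n^{r-v(F')}p^{s-|F'|}\le n^{-\eta}\quad\text{whenever }\emptyset\ne F'\subsetneq F.
\end{equation}
Each step of a growth sequence lowers $v(T_i)-\beta|T_i|$ by at least $\eta$. So every cluster with $m(C)\le1/\beta$ is built in at most $r/\eta$ steps. Since $d$ is multiplicative over components, the infimum defining $\theta$ is attained by one of finitely many clusters, and $0<\theta\le1$.

For (i), let $Y=\partial H_F(n,\pi)$. If $T\subseteq Y$, then $T$ splits into parts lying in distinct members of $H_F(n,\pi)$. By \eqref{sub}, the expected number of members containing a given part $T'$ is $O(p^{|T'|})$. Hence
\begin{equation}\label{spread}
 \Pr(T\subseteq Y)=O(p^{|T|})\quad\text{for $T$ of bounded size.}
\end{equation}
Thus any fixed $T$ with $m(T)>1/\beta$ is whp absent from $Y$. Apply this to the clusters built in at most $r/\eta+1$ steps. It follows that whp every component $C$ of $Y$ has bounded size and satisfies $m(C)\le1/\beta$. For such $C$,
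\[
 a(C)\le d(C)\pi^{|C|/s}+O(p^{|C|+1})\le\bigl(1-n^{-c}+O(n^{-\eta})\bigr)p^{|C|}.
\]

For $e\in Y$, the sum $Q_e$ defined in \eqref{Qe} is at most
\[
 Q_e'=\sum_{(K,S)}\mathbf 1_{S-e\subseteq Y}\,p^{s-|S|},
\]
where $K$ ranges over copies of $F$ and $e\in S\subsetneq K$. For fixed $k$, expand $\E(Q_e')^k$ using \eqref{spread}, and sum over $(K_1,S_1),\dots,(K_k,S_k)$ in turn. The $i$th pair contributes a factor $p^{s-|F'|}$, where $F'=S_i\cap(\{e\}\cup S_1\cup\dots\cup S_{i-1})$. There are $O(1)$ choices for $F'$, and then $O(n^{r-v(F')})$ for the pair. So $\E(Q_e')^k=O(n^{-\eta k})$ by \eqref{sub}. Taking $k$ large, whp $Q_e'\le n^{-\eta/2}$ for all $e$. By \eqref{blow} and Lemma~\ref{lkey}, (i) holds with $c=\eta/3$.

For (ii), let $T$ attain the infimum, put $k=|T|/s$, and let $M$ be the number of copies of $T$ on $[n]$. As $\beta$ is irrational, $n^{v(T')}p^{|T'|}\to\infty$ for all non-empty $T'\subseteq T$. The usual second moment calculation shows that whp $H_t(n,p)$ contains $(1+o(1))Mp^{sk}$ copies of $T$. The same calculation shows that whp $H_F(n,\pi)$ contains $(1+o(1))Md(T)\pi^k$ partitions of copies of $T$. The expected number of copies with two partitions present is $O(M\pi^{k+1})$, which is negligible. An embedding thus requires $d(T)(\theta')^k\le1$, that is, $\theta'\le\theta$.
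\end{proof}

\begin{remark}
For $F=C_4$ we have $\beta_F=2/3$. The graph $K_{2,4}$ has $m(K_{2,4})=4/3$ and three partitions into $4$-cycles. So for irrational $\beta\in(2/3,3/4)$ and $p=n^{-\beta}$, there is no embedding with $\pi=\theta'p^4$ for any $\theta'>3^{-1/2}$. Theorem 1.6 of~\cite{BHKMP}, as stated in the arXiv version, allows $\pi\sim p^4$ for $\beta$ slightly below $3/4$, so it needs a further hypothesis. The example does not contradict the threshold for $F$-factors stated there.
\end{remark}

\section{Open questions}\label{sec_q}

The main question left for cliques is the best constant in Theorem~\ref{thall}(ii). For $r\ge t+2$ and $\delta\to\lambda$, our results show that the best ratio $\pi/p^s$ is $1-\Theta(\lambda)$ for small $\lambda$, and $(1+o(1))/\lambda$ as $\lambda\to\infty$. Is it determined by the largest number of edge-disjoint cliques in $H_t(n,p)$? For triangles, Remark~\ref{Roct} shows that there is at least one other obstruction.

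For general $F$, it would be interesting to extend Theorem~\ref{thF} to all $p=o(n^{-\beta_F})$, and to find the best $\pi$ beyond that point. Lemmas~\ref{lint} and~\ref{lkey} adapt directly to this setting, but our estimates for clusters of unbounded size use the structure of cliques.

\end{document}
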